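\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\setminus}{\smallsetminus}

\def\K{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\calR{\mathcal{R}}
\def\calS{\mathcal{S}}
\def\calU{\mathcal{U}}
\def\calV{\mathcal{V}}
\def\calX{\mathcal{X}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}

\theoremstyle{remark}
\newtheorem{ex}{Example}

\title{The linear preservers of non-singularity between\\ matrix spaces of different sizes}
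\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S$ be a subspace of codimension $c$ in $\Mat_n(\K)$, let $m\geq n$, and let $f:S\to\Mat_m(\K)$ be a linear map which
takes invertible matrices to invertible matrices. If $m+c\leq 2n-2$ and $\K$ has more than $4m+2$ elements, we prove that
either $f$ is the restriction of a Frobenius automorphism, or $f(M)$ is invertible for every $M$ outside a single singular
subspace. The bound $2n-2$ is optimal. The same alternative holds over every field if $m+c\leq \frac32 n-1$,
and over $\F_q$ in a range $m+c\leq (2-O(1/q))\,n-2$.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is a field, $m\geq n\geq 2$ are integers, and $E:=\K^n$. We use the customary notation
$\Mat_{n,p}(\K)$, $\Mat_n(\K)$ and $\GL_n(\K)$, and we write $M^T$ for the transpose of $M$.
Subspaces, lines and planes are always linear. A space of square matrices is \textbf{singular} if none of its elements is
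invertible, and \textbf{non-singular} if all its non-zero elements are.
The \textbf{Frobenius automorphisms} of $\Mat_n(\K)$ are the maps $M\mapsto PMQ$ and $M\mapsto PM^TQ$, with $P,Q\in\GL_n(\K)$.

Let $S$ be a subspace of codimension $c$ in $\Mat_n(\K)$. By a \textbf{preserver}, we mean a linear map $f:S\to\Mat_m(\K)$ such that
$$f\bigl(S\cap\GL_n(\K)\bigr)\subset\GL_m(\K).$$
After the work of Frobenius \cite{Frobenius} on the determinant, Dieudonn\'e \cite{Dieudonne} identified the bijective preservers
of $\Mat_n(\K)$. De Seguins Pazzis extended this in two separate directions:

\begin{theo}[\cite{dSPsing,dSPlarge}]\label{known}
\begin{enumerate}[(i)]
\item A preserver $\Mat_n(\K)\to\Mat_n(\K)$ is either a Frobenius automorphism or one of the maps $M\mapsto\alpha(Mx)$ and
$M\mapsto\alpha(M^Tx)$, where $x\in E\setminus\{0\}$ and $\alpha$ is an isomorphism from $E$ onto a non-singular subspace.
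\item If $\K$ is infinite and $c\leq n-2$, every injective preserver $S\to\Mat_n(\K)$ extends to a Frobenius automorphism.
\end{enumerate}
\end{theo}

Statement (ii) is also proved in \cite{dSPlarge} over finite fields, for maps which preserve singularity as well and
$(n,c,\#\K)\neq(3,1,2)$. \v Semrl \cite{Semrl} has treated the analogue of (i) for central simple algebras.
Between spaces of different sizes, maps which carry one set of ranks into another are studied in \cite{LRS}, and
Huang \cite{Huang} has recently characterized those which preserve a fixed rank when $\#\K>2$; a preserver with $m>n$ is not of
that kind, as it takes rank $n$ to rank $m$.
We know of no counterpart of theorem \ref{known}(i) for $m>n$, nor for $S\neq\Mat_n(\K)$, and our aim is to give one
which covers both situations. A larger target does allow new maps:

\begin{ex}
Let $\LL$ be an extension of degree $2n-2$ of $\K$, embedded in $\Mat_{2n-2}(\K)$, and let $\alpha:\Mat_{n-1,2}(\K)\to\LL$ be a linear
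isomorphism. The upper left $(n-1)\times2$ submatrix of an invertible matrix is non-zero, so applying $\alpha$ to it defines a preserver.
\end{ex}

\begin{ex}
For $M\in\Mat_3(\R)$, consider the quaternion $v:=m_{1,2}+m_{1,1}\mathbf i+m_{2,1}\mathbf j+m_{3,1}\mathbf k$, and let
$f(M)\in\Mat_4(\R)$ represent $y\mapsto vy-\re(v)\re(y)$. If the first column of $M$ is non-zero, then $|v|>|\re v|$ and
$f(M)$ is invertible. Thus $f$ is a preserver. Its image is not a non-singular subspace, since $f(M)$ has rank $3$ when $v=1$.
\end{ex}

The next definition isolates what these maps share with those of theorem \ref{known}(i).

\begin{Def}
Given subspaces $U$ and $X$ of $E$ with $\dim U+\dim X=n+1$, set
$$\calR(U,X):=\bigl\{M\in\Mat_n(\K) : u^TMx=0\ \text{for all } u\in U,\ x\in X\bigr\}.$$
No such matrix is injective on $X$, so this space is singular. A linear map $f:S\to\Mat_m(\K)$ is \textbf{degenerate}
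if, for some such pair $(U,X)$, the matrix $f(M)$ is invertible for every $M\in S\setminus\calR(U,X)$.
\end{Def}

Every degenerate map is a preserver. Here is the converse.

\begin{theo}[Main theorem]\label{main}
Let $m\geq n\geq2$, let $S$ be a subspace of codimension $c$ in $\Mat_n(\K)$, and let $f:S\to\Mat_m(\K)$ be a preserver.
Assume that one of the following holds:
\begin{enumerate}[(a)]
\item $m+c\leq 2n-2$ and $\#\K>4m+2$ (for instance, $\K$ is infinite);
\item $m+c\leq\frac32\,n-1$, the field being arbitrary;
\item $\K$ is finite with $q>2$ elements, and $m+c+\frac{24\,m}{q-2}\leq 2n-2$.
\end{enumerate}
Then either $f$ is degenerate, or $m=n$ and $f$ extends to a Frobenius automorphism.
\end{theo}

Theorem \ref{known}(i) is the case $m=n$, $c=0$, which falls under (b). The conclusion can fail for $m+c=2n-1$, even when $c=0$ and
$\K$ is infinite. Some condition on $\K$ is also needed in (a), because of an exception over $\F_2$ for $n=3$.
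We do not know whether that is the only exceptional case: when $\#\K\leq4m+2$, the values of $m+c\leq 2n-2$ outside (b) and (c)
are not settled here.

We proceed in the following order:
\begin{itemize}
\item section \ref{conseq} spells out the case $S=\Mat_n(\K)$ and recovers theorem \ref{known}(i);
\item section \ref{proof} contains the proof of theorem \ref{main};
\item section \ref{optimal} gives the counterexamples just mentioned;
\item section \ref{link} decides when a preserver exists at all, with an explicit answer over $\R$.
\end{itemize}

\section{First consequences of the main theorem}\label{conseq}

\begin{lemme}\label{deg}
Let $f:S\to\Mat_m(\K)$ be degenerate with respect to $(U,X)$. Set $S_0:=S\cap\calR(U,X)$, $d:=\dim(S/S_0)$ and $r:=m-d$.
Then $r\geq0$, and $\dim f(S_0)\leq r^2$ if $\#\K>r$.
\end{lemme}

\begin{proof}
For $y\neq0$, the kernel of $M\mapsto f(M)y$ lies in $S_0$. Hence $\dim f(S_0)y=\dim f(S)y-d\leq r$, and likewise
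$\dim z^Tf(S_0)\leq r$ for all $z$. Let $V_i$ consist of the matrices of $f(S_0)$ whose first $i$ rows vanish.
The second inequality gives $\dim(V_{i-1}/V_i)\leq r$. Suppose that $r+1$ of these quotients are non-zero.
We get $r+1$ matrices of $f(S_0)$ whose first non-zero rows have distinct indices. As $\#\K\geq r+1$, some $y$ is annihilated by
none of these $r+1$ rows, and then $\dim f(S_0)y>r$, a contradiction.
\end{proof}

\begin{cor}\label{full}
Let $f:\Mat_n(\K)\to\Mat_m(\K)$ be a preserver which is not a Frobenius automorphism, and assume (a), (b) or (c) with $c=0$.
Up to replacing $f$ with $M\mapsto f(M^T)$:
\begin{enumerate}[(i)]
\item either there is a non-zero $x\in E$ such that $f(M)$ is invertible whenever $Mx\neq0$;
\item or $m=2n-2>n$ and $f(M)=\alpha(PMQ)$, where $P\in\Mat_{n-1,n}(\K)$ and $Q\in\Mat_{n,2}(\K)$ have full rank and $\alpha$ is an
isomorphism from $\Mat_{n-1,2}(\K)$ onto a non-singular subspace.
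\end{enumerate}
If moreover $\#\K>m-n$, then $\rk f\leq n+(m-n)^2<n^2$.
\end{cor}

\begin{proof}
By theorem \ref{main}, $f$ is degenerate. In lemma \ref{deg} we have $d=\dim U\cdot\dim X\leq m\leq2n-2$.
So either $U$ or $X$ is a line and $d=n$, which is (i); or $n\geq3$, $\{\dim U,\dim X\}=\{2,n-1\}$ and $d=m=2n-2$, in which case
$f(S_0)=0$ and (ii) follows. Finally $\rk f\leq d+(m-d)^2\leq n+(m-n)^2$.
\end{proof}

For $m=n$, lemma \ref{deg} shows in case (i) that $f(M)$ depends only on $Mx$. This is theorem \ref{known}(i).

\section{Proof of the main theorem}\label{proof}

Like \cite{Dieudonne,dSPsing,dSPlarge}, we study the singular subspaces $\{M:f(M)y=0\}$, and like \cite{dSPlarge} we describe them by the
Atkinson--Lloyd theorem. Under assumption (b), dimension counts show how they depend on $y$. Beyond that range we let $y$
move along a pencil and differentiate, in the spirit of the lemma of Flanders and Atkinson on spaces of bounded rank
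\cite{Flanders,Atkinson}. This ties those subspaces to the subspaces $\{M:z^Tf(M)=0\}$, and the theorem comes from comparing the two families.

\subsection{A review of two classical theorems}

We equip $\Mat_n(\K)$ with the form $\langle A,M\rangle:=\tr(A^TM)$ and identify it with $E\otimes E$ through $u\otimes x=ux^T$.
Thus $\langle u\otimes x,M\rangle=u^TMx$.

\begin{Def}
A \textbf{block} is a subspace $U\otimes X=\calR(U,X)^\perp$, where $\dim U+\dim X=n+1$. Its \textbf{type} is $\dim X$.
The types other than $1$ and $n$ are \textbf{intermediate}.
\end{Def}

We write $E\otimes x$ and $u\otimes E$ for the blocks of types $1$ and $n$. Two distinct blocks of these types span a space of
dimension at least $2n-1$. An intermediate block has dimension at least $2n-2$, with equality only for the types $2$ and $n-1$,
and no block contains another. Therefore \emph{a subspace of dimension at most $2n-2$ contains at most one block, and equals it if
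that block is intermediate}.

\begin{theo}[Atkinson--Lloyd \cite{AL}; de Seguins Pazzis \cite{dSPclass} for all fields]\label{AL}
Let $V$ be a singular subspace of codimension at most $2n-2$ in $\Mat_n(\K)$. Then $V^\perp$ contains a block, except possibly when
$n=3$, $\#\K=2$ and $V$ has codimension $4$.
\end{theo}

Next, let $\phi_0,\phi_1$ be matrices of the same size over $\K$, and let $\rho$ be the rank of $\phi_0+t\phi_1$ over $\K(t)$.
By Kronecker's theorem \cite[chapter XII]{Gantmacher}, this pencil is equivalent over $\K$ to a direct sum of a square pencil with non-zero
determinant, of pencils $[\,I_d\ \,0\,]+t\,[\,0\ \,I_d\,]$ of size $d\times(d+1)$ with $d\geq0$, and of transposes of the latter.
Inspecting the summands, we see that its kernel has a basis of polynomial vectors, in which those of degree $0$ span
$\Ker\phi_0\cap\Ker\phi_1$, and whose degrees $d_i$ satisfy
\begin{equation}\label{kron}
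\sum_i d_i+\sum_{\tau\in\K}\bigl(\rho-\rk(\phi_0+\tau\phi_1)\bigr)\leq\rho.
\end{equation}
The following consequence matters only for assumption (c).

\begin{lemme}\label{compress}
Assume $\#\K\geq4$. Let $V,V'$ be finite-dimensional, and let $\Theta$ be a vector space of linear maps $V\to V'$ of rank at most $r$.
Then there are subspaces $V_0\subset V$ of codimension at most $3r/2$ and $V_0'\subset V'$ of dimension at most $3r/2$ such that
$\Theta V_0\subset V_0'$.
\end{lemme}

\begin{proof}
We use induction on $r$, and may assume that some $\theta_0\in\Theta$ has rank $r>0$. Each $\theta\in\Theta$ induces a map
$\bar\theta:\Ker\theta_0\to V'/\im\theta_0$, and $\theta_0+t\theta$ has rank $\rho\geq r+\rk\bar\theta$.
By \eqref{kron}, $4(\rho-r)\leq\rho$, whence $\rk\bar\theta\leq r/3$. Applying the induction hypothesis to the maps $\bar\theta$
gives the bound $r+r/2$.
\end{proof}

\subsection{The blocks of a preserver, and a reduction principle}

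Let $f$ be as in theorem \ref{main}, and set $s:=m+c$ and $N:=S^\perp$. In all three cases $s\leq2n-2$, hence $\dim N=c\leq n-2$.
Extend $f$ linearly to $\Mat_n(\K)$ in any way, and define a bilinear map $b:\K^m\times\K^m\to\Mat_n(\K)$ by
$\langle b(z,y),M\rangle=z^Tf(M)y$. For non-zero $y,z\in\K^m$, set
$$S_y:=\{M\in S:f(M)y=0\},\qquad W_y:=N+b(\K^m,y),\qquad W^z:=N+b(z,\K^m).$$
Then $W_y=S_y^\perp$ and $W^z=\{M\in S:z^Tf(M)=0\}^\perp$. These are orthogonals of singular subspaces, and they have dimension at most $s$.
The exception in theorem \ref{AL} is excluded by each of (a), (b) and (c). So $W_y$ contains exactly one block $B(y)$, and $W^z$ contains
exactly one block $B'(z)$. When $B(y)$ has type $1$, we write $B(y)=E\otimes D(y)$, where $D(y)$ is a line.

For a plane $L$ with basis $(y,y')$, the space $W_L:=W_y+W_{y'}$ depends only on $L$, and $\dim W_L\leq2s\leq4n-4$. It follows that
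$$X_L:=\{x\in E:E\otimes x\subset W_L\}\quad\text{has dimension at most }3.$$

Two substitutions leave both the assumptions and the conclusion of the theorem unchanged. Replacing $f$ with $M\mapsto f(M)^T$
exchanges $B$ and $B'$. Replacing $f$ with $M\mapsto f(M^T)$, defined on $S^T$, turns each type $k$ into $n+1-k$.

If $B$ or $B'$ has the constant value $U\otimes X$, then every $M\in S$ with $f(M)$ singular lies in $\calR(U,X)$, and $f$ is degenerate.
\emph{From now on we assume that neither $B$ nor $B'$ is constant.} We will show, up to the above substitutions, that $m=n$ and
$f(M)=PMQ$ on $S$ for some matrices $P,Q$. These are then invertible, because $S$ contains an invertible matrix by theorem \ref{AL}.

\subsection{The case of assumption (b)}

For infinite fields (b) implies (a), so only finite fields are considered in this subsection. The first statement does not use (b), and will
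serve again later.

\begin{prop}\label{finite}
Assume that $\K$ has $q$ elements and that all the blocks $B(y)$ have type $1$. Assume that, on the lines of any given plane of $\K^m$, the map
$D$ is either constant, or injective with values in a plane. Then $m=n$ and $f$ extends to a Frobenius automorphism.
\end{prop}

\begin{proof}
Suppose that $D$ has a constant value $D_0$ on a plane $L_0$, and choose $y$ with $D(y)\neq D_0$. Each of the $q^2$ lines of
$L_0\oplus\K y$ outside $L_0$ lies in a plane with $y$ and a line of $L_0$, so its image is one of the $q$ lines of $D_0+D(y)$ other than $D_0$.
Any two of these $q^2$ lines span a plane which meets $L_0$, so their images are distinct. This is absurd.
Hence $D$ is injective on lines. As $m\geq n$, we get $m=n$, and $D$ is bijective.

Let $X_0$ be spanned by the vectors $x$ for which $N\cap(E\otimes x)\neq0$. Then $\dim X_0\leq c\leq n-2$.
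The row spaces of the matrices of rank at most $2$ in $N$ cover at most $(q^c-1)(q+1)<q^n-1$ non-zero vectors. Choose $x_1\neq0$ outside
all of them, and $y_1$ with $D(y_1)=\K x_1$.

Let $y_2$ satisfy $D(y_2)\not\subset X_0+\K x_1$. Set $y_3:=y_1+y_2$, and choose a generator $x_2$ of $D(y_2)$ such that
$x_3:=x_1+x_2$ spans $D(y_3)$. Then $N$ meets $E\otimes(\K x_1+\K x_2)$ trivially: rank $2$ is excluded by the choice of $x_1$, and rank $1$ by
the choices of $x_1$ and $y_2$. In other words, $M\mapsto(Mx_1,Mx_2)$ maps $S$ onto $E^2$.
For $i=1,2,3$, the space $S_{y_i}$ has codimension at most $n$ in $S$ and lies in the kernel of the surjection $M\mapsto Mx_i$, so it equals this kernel.
Thus $f(M)y_i=P_iMx_i$ on $S$, for a unique matrix $P_i$. The identity $P_1Mx_1+P_2Mx_2=P_3Mx_1+P_3Mx_2$ now forces $P_2=P_3=P_1$.

The admissible vectors $y_2$ form the complement of a proper subspace, so they include a basis of $\K^n$. Defining $Q$ by $Qy_2=x_2$ on this basis,
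we obtain $f(M)=P_1MQ$ on $S$.
\end{proof}

Assume now (b), that is $2s\leq3n-2$, and let $L$ be a plane of $\K^m$. If two distinct lines of $L$ have the same block, then
$\dim W_L\leq2s-n\leq2n-2$, and $B$ is constant on $L$. Otherwise $B$ is injective on the lines of $L$, of which there are at least three.
No intermediate type occurs, since $s<2n-2$ for $n\geq3$. If both types $1$ and $n$ occurred on $L$, two blocks would intersect, giving
$\dim W_L\leq2s-1\leq3n-3$, while these two and a third one would span a space of dimension $3n-2$.
So the type is constant on each plane, hence on $\K^m\setminus\{0\}$, and we may take it to be $1$.
Finally $\dim W_L<3n$ gives $\dim X_L\leq2$, and proposition \ref{finite} concludes.

\subsection{Following the blocks along a pencil}

In the rest of the proof, (a) or (c) holds. Set $e:=0$ under (a), $e:=\lfloor4m/(q-2)\rfloor$ under (c), and $\nu:=\lfloor m/(e+1)\rfloor$. Then
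\begin{equation}\label{hyp}
s+6e\leq2n-2\qquad\text{and}\qquad\#\K>4\nu+2.
\end{equation}
In particular $c+6e\leq n-2$ and $\nu\geq1$. On a first reading, one may take $e=0$ throughout.

Let $w\leq m$ be the greatest value of $\dim f(S)y$. We call a non-zero vector $y$ \textbf{regular} if $\dim f(S)y\geq w-e$.
For a subspace $\calV$ of some $\K(t)^p$ and $\tau\in\K$, let $\calV(\tau)$ be the space of values at $\tau$ of the vectors of $\calV$ with no pole there.
These vectors form a direct summand over the local ring at $\tau$, so $\dim_\K\calV(\tau)=\dim_{\K(t)}\calV$.

\begin{lemme}\label{pencil}
Let $(y,y')$ be a basis of a plane $L$ of $\K^m$, and set $y(t):=y+ty'$. There are a subspace $\calS$ of $S\otimes\K(t)$ and a block
$\calU\otimes\calX$ over $\K(t)$, orthogonal to $\calS$, such that:
\begin{enumerate}[(i)]
\item $f(M)y(t)=0$ for all $M\in\calS$, and $\dim\calS\geq\dim S-w-e$;
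\item $B(y(\tau))=\calU(\tau)\otimes\calX(\tau)$ for all $\tau\in\K$;
\item if $\dim\calX=1$, then $\calX$ is spanned by a polynomial vector $x(t)$ of degree at most $2\nu$, with coefficients in $X_L$ and with no zero in $\K$.
\end{enumerate}
\end{lemme}

\begin{proof}
Apply \eqref{kron} to the pencil $M\mapsto f(M)y(t)$ on $S$. Let $\calS$ be spanned by those basis vectors $M_i(t)$ which have degree at most $\nu$,
let $j$ be the number of the other ones, and set $h:=\max(\rho-w,0)$. As $\#\K\geq\nu+1$, we find
$(\nu+1)(j+h)\leq m<(\nu+1)(e+1)$. Hence $j+h\leq e$, which gives (i). In particular, $\calS$ has codimension at most $s+e\leq2n-2$ in $\Mat_n(\K(t))$.

We show that $\calS$ is singular. It suffices to find a subspace $X$ of $E$ which contains the second factor of $B(y(\tau))$ for more than
$\nu\dim X$ values of $\tau$. Indeed, let $G(t):=\sum_i\lambda_iM_i(t)$, with indeterminates $\lambda_i$. For each of these values, $G(\tau)$ is orthogonal to
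$B(y(\tau))$, hence not injective on $X$ (with scalars extended). The maximal minors of the restriction of $G(t)$ to $X$ have degree at most
$\nu\dim X$ in $t$, so they vanish identically. By transposition, first factors would do as well.

If two values of $\tau$ give intermediate blocks of type $2$, then $W_L$ is the sum of these two blocks. The sum $X$ of their second factors has
dimension at most $4$ and works for every $\tau$, which is enough by \eqref{hyp}. The type $n-1$ is similar.
Otherwise, at most two values give intermediate blocks, so more than $4\nu$ values give blocks of type $1$ or $n$.
Set $U_L:=\{u:u\otimes E\subset W_L\}$, $a:=\dim X_L$ and $a':=\dim U_L$. Then $n^2-(n-a)(n-a')\leq\dim W_L\leq4n-4$, so
$(n-a)(n-a')\geq(n-2)^2$, which forces $a+a'\leq4$. Hence more than $\nu a$ values give type $1$, or more than $\nu a'$ give type $n$,
and we can use $X_L$ or $U_L$.

Theorem \ref{AL}, applied over $\K(t)$, now provides $\calU\otimes\calX$. For $\tau\in\K$, the space $\calS(\tau)^\perp$ has dimension at most $2n-2$ and contains
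both blocks in (ii), so they are equal.

Assume finally $\dim\calX=1$. Since $\calS$ contains $S_y\cap S_{y'}=W_L^\perp$, we have $\calX\subset X_L\otimes\K(t)$. By uniqueness of the block,
$\calX$ is the whole common kernel of the matrices $M_i(t)$. As $\dim X_L\leq3$, Cramer's rule gives a generator of degree at most $2\nu$,
which we divide by the greatest common divisor of its entries.
\end{proof}

By (ii), all the blocks $B(y)$ have the same type $k$. By symmetry, all the blocks $B'(z)$ have the same type $k'$.
Note also that, by (i), \emph{$\calS(0)$ has codimension at most $2e$ in $S_y$ when $y$ is regular}. Below, a dot denotes the derivative at $t=0$.

\begin{lemme}\label{deriv}
In lemma \ref{pencil}, let $u(t)\in\calU$ and $x(t)\in\calX$ have no pole at $0$, with values $u$ and $x$ there. If $z\in\K^m$ satisfies
$b(z,y)-u\otimes x\in N$, then
$$b(z,y')-\dot u\otimes x-u\otimes\dot x\in\calS(0)^\perp.$$
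\end{lemme}

\begin{proof}
Let $M(t)\in\calS$ have the value $M$ at $0$; then $\dot M\in S$. Differentiating the identities $f(M(t))y(t)=0$ and $u(t)^TM(t)x(t)=0$ yields
\[z^Tf(M)y'=-z^Tf(\dot M)y=-u^T\dot Mx=\dot u^TMx+u^TM\dot x.\qedhere\]
\end{proof}

\begin{lemme}\label{regular}
For each $y\neq0$ there is $y'\notin\K y$ such that $y+\tau y'$ is regular for all but at most $\nu$ values of $\tau$.
If $k=1$, a subspace of $E$ which contains $D(y)$ for all regular $y$ contains it for all $y\neq0$, and contains the coefficients of
all the vectors $x(t)$ of lemma \ref{pencil}(iii).
\end{lemme}

\begin{proof}
Choose $y'$ so that $\dim f(S)(y+\tau y')=w$ for some $\tau$. Then $\rho\geq w$, and each non-regular value contributes at least $e+1$ to the left-hand side
of \eqref{kron}. This proves the first claim. The second follows, since a polynomial vector of degree at most $2\nu$ which takes more than $2\nu$ times
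a value in a given subspace has its coefficients there.
\end{proof}

\begin{prop}\label{tangent}
Assume $k=1$. Let $y$ be regular and let $x$ span $D(y)$. There are linear maps $\zeta:E\to\K^m$ and $\partial:\K^m\to E$, a subspace $U$ of codimension
at most $3e$ in $E$, and a subspace $W^+\supset W_y$ of dimension at most $s+3e$, such that:
\begin{enumerate}[(i)]
\item $b(\zeta u,y)-u\otimes x\in N$ for all $u\in E$;
\item $b(\zeta u,y')-u\otimes\partial y'\in W^+$ for all $u\in U$ and $y'\in\K^m$;
\item $\partial y\in\K x$, and $\partial y'\in\dot x+\K x$ for $y'\notin\K y$, where $x(t)$ is given by lemma \ref{pencil}(iii) and scaled so that $x(0)=x$.
\end{enumerate}
\end{prop}

\begin{proof}
A linear map $\zeta$ satisfying (i) exists because $E\otimes x\subset W_y$. Say that $v\in E$ is adapted to $y'\in\K^m$ if the map
$$\theta_{y',v}:S_y\to E,\qquad M\mapsto\zeta^Tf(M)y'-Mv$$
has rank at most $2e$. This map depends on $v$ only modulo $\K x$, and
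$u^T\theta_{y',v}(M)=\langle b(\zeta u,y')-u\otimes v,M\rangle$.
If $y'\in\K y$, then $0$ is adapted to $y'$. Otherwise, lemma \ref{deriv} with $u(t)$ constant shows that $\theta_{y',\dot x}$ vanishes on $\calS(0)$,
so $\dot x$ is adapted to $y'$.

For $v\notin\K x$, the rank of $M\mapsto Mv$ on $S_y$ is $n-\dim(W_y\cap(E\otimes v))\geq n-(s-n)>6e$. So this map is not a linear combination of three maps of
rank at most $2e$. It follows that the vectors adapted to $y'$ form a single class modulo $\K x$, which depends linearly on $y'$.
Lift this dependence to a linear map $\partial$; then (iii) holds. Lemma \ref{compress}, applied to the maps $\theta_{y',\partial y'}$, gives subspaces
$V_0\subset S_y$ and $V'_0\subset E$, and (ii) holds with $W^+:=V_0^\perp$ and $U:=\{u:u^TV_0'=0\}$.
\end{proof}

In this situation, let $\overline W$ be the image of $W^+$ in $E\otimes(E/\K x)$. Then $\dim\overline W\leq s+3e-n\leq n-2$.
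Let $u\in U$ satisfy $\zeta u\neq0$. By (ii), $W^{\zeta u}\subset W^++u\otimes E$. Therefore:
\begin{equation}\label{key}
\text{in }(E/\K u)\otimes(E/\K x),\text{ the image of }B'(\zeta u)\text{ lies in that of }\overline W.
\end{equation}
A block of type $1$ or $n$ other than $E\otimes x$ and $u\otimes E$ has an image of dimension $n-1$ there. Hence
\begin{equation}\label{key2}
B'(\zeta u)=E\otimes x\quad\text{if }k'=1,\qquad\qquad B'(\zeta u)=u\otimes E\quad\text{if }k'=n.
\end{equation}
For regular vectors $y_i$, we denote the above data by $x_i,\zeta_i,\partial_i,U_i,W_i^+$.

\subsection{Reducing to a single pair of types}

By the reduction principle, we may assume that $(k,k')$ is $(1,1)$ or $(1,n)$, or that $k'$ is intermediate and $k\neq n$.

\begin{lemme}
The case $k=k'=1$ does not occur.
\end{lemme}

\begin{proof}
As $B$ is not constant, lemma \ref{regular} gives regular vectors $y_1,y_2$ with $x_1,x_2$ linearly independent. We have $\Ker\zeta_i\otimes x_i\subset N$,
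so $\dim\Ker\zeta_1+\dim\Ker\zeta_2\leq c$. Therefore
$$\dim\zeta_1(U_1)+\dim\zeta_2(U_2)\geq2n-6e-c>m.$$
A non-zero vector $z$ common to these two spaces would satisfy $E\otimes x_1=B'(z)=E\otimes x_2$ by \eqref{key2}.
\end{proof}

\begin{lemme}
The type $k'$ is not intermediate.
\end{lemme}

\begin{proof}
Suppose that it is, with $k\neq n$. Then $n\geq3$, $s=2n-2$, $e=0$ and $k'\in\{2,n-1\}$. Fix $z\neq0$ and write $W^z=B'(z)=U'\otimes X'$.
The map $y\mapsto b(z,y)$ induces an isomorphism $\K^m\to W^z/N$; in particular, $z$ is regular for $M\mapsto f(M)^T$.
Let $u\in U'$ and $x\in X'$ satisfy $u\otimes x\notin N$, and let $y$ be the preimage of $u\otimes x$. Lemma \ref{deriv}, applied to $M\mapsto f(M)^T$, gives
$$W_y\subset U'\otimes X'+E\otimes x+u\otimes E.$$
Unless $B(y)$ is $E\otimes x$ or $u\otimes E$, its image in $(E/\K u)\otimes(E/\K x)$ is non-zero and lies in that of $U'\otimes X'$. Its factors then lie in
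$U'$ and $X'$, so $B(y)=U'\otimes X'$.

If $k$ is intermediate, we deduce that $W_y=U'\otimes X'$ for all those vectors $y$. They span $\K^m$, so $B$ is constant, contrary to our assumption.
Hence $k=1$, and $D(y)=\K x$. The vectors $x\in X'$ with $U'\otimes x\not\subset N$ span $X'$. By lemma \ref{regular}, there are thus $k'$ regular vectors
whose lines $D(\cdot)$ are independent.

Now let $y$ be any regular vector, with the notation of proposition \ref{tangent}; here $U=E$. Set $U_0:=\{u:u\otimes x\in N\}$, a proper subspace of $E$.
We claim that $\dim U_0\geq n-k'$. For $u\notin U_0$ we have $\zeta u\neq0$. The image of $B'(\zeta u)$ in \eqref{key} is a tensor product of spaces of dimensions
at least $n-k'$ and $k'-1$, and $(n-k')(k'-1)=n-2\geq\dim\overline W$. So the factors have exactly these dimensions, and $\overline W$ maps isomorphically onto
their tensor product. As one factor is a line, this product consists of tensors of rank at most $1$.

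If $\overline W$ contained a tensor of rank at least $2$, we could choose $u$ outside $U_0$ and outside a plane of its column space, and its image
would still have rank at least $2$. So each non-zero element of $\overline W$ reads $u_0\otimes v$, and $u_0\in U_0$ by the injectivity just proved.
Thus $\overline W\subset U_0\otimes(E/\K x)$, and the claim follows.

Applying the claim to the $k'$ regular vectors found above, we obtain $c\geq k'(n-k')\geq n-1$, a contradiction.
\end{proof}

\subsection{The last case}

There remains the case $k=1$, $k'=n$. We will use the following remark twice.
\begin{itemize}
\item[$(*)$] Let $\eta$ be a linear map from a subspace of $E$ to $\K^m$ such that $B'(\eta u)=u\otimes E$ whenever $\eta u\neq0$. Then $\eta$ is zero or injective.
\end{itemize}
Indeed, if $\eta u\neq0$ and $\eta u_0=0$, then $(u+u_0)\otimes E=u\otimes E$, so $u_0\in\K u\cap\Ker\eta=\{0\}$.

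For a regular vector, $\dim U\geq n-3e>c\geq\dim\Ker\zeta$. By \eqref{key2} and $(*)$, $\zeta$ is injective on $U$.

Assume first that $e=0$ and $m=n$. By lemma \ref{regular}, there is a basis $(y_1,\dots,y_n)$ of regular vectors. The maps $\zeta_i$ are bijective, and
$\zeta_i^{-1}\zeta_1$ stabilizes every line by \eqref{key2}, so it is scalar. Rescaling the pairs $(x_i,\zeta_i)$, we may assume $\zeta_i=\zeta_1$ for all $i$.
Proposition \ref{tangent}(i) then reads $\zeta_1^Tf(M)y_i=Mx_i$ for $M\in S$. Hence $f(M)=PMQ$ with $P:=(\zeta_1^T)^{-1}$ and $Qy_i:=x_i$, as required.

From now on $m>n$ or $e>0$, and so $n\geq3$. For a regular vector, let $\delta:\K^m\to E/\K x$ be the map induced by $\partial$.

\begin{lemme}\label{last}
Let $y_1$ be regular. Then $\delta_1$ is onto, and $D(y)\subset\K x_1+\K\,\partial_1y$ for every $y\neq0$.
\end{lemme}

\begin{proof}
Set $X:=\K x_1+\im\partial_1$. By \eqref{key2} and proposition \ref{tangent}(ii), $U_1\otimes E\subset W_1^++E\otimes X$. Hence
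$(n-3e)\dim(E/X)\leq s+3e-n<n-3e$. So $X=E$, and $\delta_1$ is onto.

Next, let $y_2$ be regular. We claim that $x_1,x_2,\partial_1y_2$ are linearly dependent. Suppose not. Then $y_1$ and $y_2$ span a plane $L$, and
these three vectors form a basis of $X_L$, by lemma \ref{pencil}(iii) and proposition \ref{tangent}(iii).
Since $2n-6e>m$, we have $\zeta_1u_1=\zeta_2u_2\neq0$ for some $u_i\in U_i$, and $u_1,u_2$ are proportional by \eqref{key2}.
After rescaling $(x_2,\zeta_2,\partial_2)$, the restriction $\eta$ of $\zeta_1-\zeta_2$ to $U_1\cap U_2$ is therefore not injective.

The space $W:=W_1^++W_2^+$ has dimension at most $4n-4$ and contains $E\otimes X_L$, so its image in $E\otimes(E/X_L)$ has dimension at most $n-4$.
Let $u\in U_1\cap U_2$ satisfy $\eta u\neq0$, and write $B'(\eta u)=u'\otimes E$. By proposition \ref{tangent}(ii), this block lies in $W+u\otimes E$.
If $u'\notin\K u$, its image in $(E/\K u)\otimes(E/X_L)$ would have dimension $n-3$, which is too large. So $(*)$ applies, and $\eta=0$.

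Proposition \ref{tangent}(i) now shows that $W_{y_1+\tau y_2}$ contains $(U_1\cap U_2)\otimes(x_1+\tau x_2)$ for every $\tau\in\K$. As $n+(n-6e)>s$, this forces
$D(y_1+\tau y_2)=\K(x_1+\tau x_2)$. The vector $x(t)$ of the pencil $y_1+ty_2$ thus has its values, and hence its coefficients, in $\K x_1+\K x_2$.
Then $\partial_1y_2\in\K x_1+\K x_2$, a contradiction. The claim is proved.

Let now $y\neq0$ be arbitrary, and take the pencil $y(t)$ of lemma \ref{regular}, with its vector $x(t)$. The polynomial
$x_1\wedge\partial_1y(t)\wedge x(t)$ has degree at most $2\nu+1$, and by the claim it vanishes at all but at most $\nu$ points of $\K$. So it is zero.
Evaluating at $0$ gives the result if $\delta_1y\neq0$.

If $\delta_1y=0$, take any $y'$ with $\delta_1y'\neq0$. For the pencil $y+ty'$, we have just seen that $x(\tau)\in\K x_1+\K\,\partial_1y'$ for all $\tau\neq0$,
so this also holds for $\tau=0$. As $\delta_1$ is onto and $n\geq3$, the intersection of these planes is $\K x_1$. Hence $D(y)=\K x_1$.
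\end{proof}

Since $B$ is not constant, lemma \ref{regular} gives regular vectors $y_1,y_2$ with $x_1,x_2$ linearly independent. Let $y\in\Ker\delta_2\setminus\{0\}$.
By lemma \ref{last} applied to $y_2$, we have $D(y)=\K x_2$. By the same lemma applied to $y_1$, $\delta_1y$ is a non-zero multiple of the class of $x_2$.
Thus $\delta_1$ maps $\Ker\delta_2$ injectively into a line. But $\dim\Ker\delta_2=m-n+1$, and therefore $m=n$. This finishes the proof when $e=0$.

Assume finally $e>0$, so that $\K$ is finite and $n\geq8$. By lemma \ref{regular}, proposition \ref{tangent}(iii) and the surjectivity of $\delta$,
the lines $D(y)$ with $y$ regular span $E$. Given a plane $L$ of $\K^n$, we can thus choose a regular $y_1$ with $x_1\notin X_L$.
Then $y_1\notin L$ and $\Ker\delta_1=\K y_1$, so $\delta_1$ is injective on $L$. The projection $E\to E/\K x_1$ is injective on $X_L$, and by lemma \ref{last}
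it maps $D(y)$ onto $\K\delta_1y$ for each non-zero $y\in L$. Hence $D$ is injective on the lines of $L$, with values in a plane.
Proposition \ref{finite} applies, and theorem \ref{main} is proved. \qed

\section{On the optimality of the bound}\label{optimal}

For a degenerate map $f$, the matrices $M$ such that $f(M)$ is singular span a singular subspace. So $M\mapsto M\oplus M$ contradicts the conclusion of
theorem \ref{main} for $m=2n$, over every field. The first two examples below do so for $m+c=2n-1$.

\begin{ex}
Let $1\leq c\leq n-1$, and let $\K$ be $\Q$ or a finite field. Let $S$ be defined by $m_{1,1}=\dots=m_{c,1}=0$. View the other entries of the first column as
an element $C(M)$ of an extension of degree $n-c$, and the other entries of the first row as an element $R(M)$ of an extension of degree $n-1$.
The regular representations give a map $f(M):=C(M)\oplus R(M)\in\Mat_{2n-1-c}(\K)$. The matrix $f(M)$ is singular exactly when the first column or the first row of
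$M$ is zero. So $f$ is a non-injective preserver. Those matrices span $S$, which is not singular, so $f$ is not degenerate.
\end{ex}

\begin{ex}
Let $c=0$ and $n\equiv2\pmod3$. Write $2n-1=3h$, and set $\K:=\Q(t^h)$ and $\LL:=\Q(t)$. For $(\alpha,\beta,\gamma)\in\LL^3$, consider
$$g(\alpha,\beta,\gamma):=\begin{bmatrix}\alpha&\gamma&0\\-\gamma&\alpha&\beta\\-\beta&0&\alpha\end{bmatrix}\in\Mat_3(\LL)\subset\Mat_{2n-1}(\K).$$
Its determinant over $\LL$ is $\alpha^3+\alpha\gamma^2-\beta^2\gamma$. The elliptic curve which it defines has only the two rational points $(0:1:0)$ and $(0:0:1)$
\cite[chapter III]{ST}. It has no further point over $\LL$, since a rational map from a line to a curve of genus $1$ is constant.
So $g$ is singular exactly on $(0\times\LL\times0)\cup(0\times0\times\LL)$.

As $h\leq n-1$, there is a $\K$-linear isomorphism $\iota:\K\times\Mat_{n-1,1}(\K)\times\Mat_{1,n-1}(\K)\to\LL^3$ under which these two subspaces come from
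subspaces of the second and third factors respectively. Set
$$f\begin{bmatrix}a&R\\C&M'\end{bmatrix}:=g\bigl(\iota(a,C,R)\bigr).$$
If $f(M)$ is singular, then the first row or the first column of $M$ is zero, so $f$ is a preserver. For some $C_0\neq0$ and $R_0\neq0$, and all $M'$, the matrices
$\left[\begin{smallmatrix}0&0\\C_0&M'\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}0&R_0\\0&0\end{smallmatrix}\right]$ have singular images.
Their sum is invertible for a suitable $M'$, so $f$ is not degenerate.
\end{ex}

\begin{ex}
The lower triangular matrices of trace zero form a singular subspace of codimension $4$ in $\Mat_3(\F_2)$ which lies in no $\calR(U,X)$ \cite{Meshulam,dSPclass}.
A linear map $\Mat_3(\F_2)\to\F_{16}\subset\Mat_4(\F_2)$ with this kernel is a preserver, and it is not degenerate although $m=2n-2$.
\end{ex}

\section{A link with non-singular subspaces}\label{link}

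The singular preservers of theorem \ref{known}(i) exist exactly when $\K$ has a division algebra of dimension $n$, not necessarily associative \cite{dSPsing}.
For a larger target, a condition of the same kind governs the existence of any preserver.

\begin{prop}\label{exist}
Let $m>n$, and assume (a), (b) or (c) with $c=0$. There is a preserver $\Mat_n(\K)\to\Mat_m(\K)$ if and only if $\Mat_m(\K)$ contains an $n$-dimensional
non-singular subspace.
\end{prop}

\begin{proof}
By theorem \ref{main}, a preserver is degenerate. It maps a complement of $\calR(U,X)$, which has dimension at least $n$, isomorphically onto a non-singular subspace.
Conversely, if $\alpha$ maps $E$ isomorphically onto a non-singular subspace and $x\neq0$, then $M\mapsto\alpha(Mx)$ is a preserver.
\end{proof}

By the theorem of Adams, Lax and Phillips \cite{ALP}, the greatest dimension of a non-singular subspace of $\Mat_m(\R)$ is the Radon--Hurwitz number
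$8i+2^j$, where $2^{4i+j}$, with $0\leq j\leq3$, is the largest power of $2$ dividing $m$. This number is at least $m/2+1$ only for $m=2,4,8,16$, where it equals
$2,4,8,9$. Proposition \ref{exist} therefore gives:

\begin{cor}
Let $n<m\leq2n-2$. Some linear map $\Mat_n(\R)\to\Mat_m(\R)$ takes $\GL_n(\R)$ into $\GL_m(\R)$ if and only if $(n,m)$ is one of
$(3,4)$, $(5,8)$, $(6,8)$, $(7,8)$ and $(9,16)$.
\end{cor}

\end{document}
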